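\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\Notind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\mathchardef\nn=12854\hss$\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\nind{\mathop{\mathpalette\Notind{}}\nolimits}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\cl}[1]{\langle #1\rangle}
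\newcommand{\NSOP}{\mathrm{NSOP}_1}
\newcommand{\M}{\mathbb M}

\title{Homogeneous $\NSOP$ Structures and One-Basedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if an $\NSOP$ theory satisfies the existence axiom and is interpretable in a theory with quantifier elimination in a finite relational language, then Kim-independence over any set is algebraic independence in $\M^{eq}$. In particular, the theory is one-based. This extends the solution of the Koponen conjecture by Baldwin, Freitag and Mutchnik beyond simple theories, and answers their question on $\NSOP$ theories under the existence axiom.

The proof uses no group configuration. We construct canonical bases in countably categorical $\NSOP$ theories with existence, recover a weak form of base monotonicity in a minimal counterexample by counting types, and conclude with the Graham--Rothschild theorem.
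\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two sets are dependent for an obvious reason when their algebraic closures share a new element. One of the basic problems of geometric model theory is to find hypotheses under which dependence has no other source. For stable and simple theories this is the study of one-basedness, and it has powerful tools: ranks, regular types, canonical bases and the group configuration. Kaplan and Ramsey \cite{KR20} showed that $\NSOP$ theories also carry a good notion of independence, Kim-independence, but most of these tools are missing there. \emph{Our aim is to show that a finite language can take their place.}

\subsection{Finite homogeneity and the Koponen conjecture}
Call a theory \emph{finitely homogeneous} if it has quantifier elimination in a finite relational language. Koponen conjectured that simple finitely homogeneous theories are supersimple of finite rank, and asked whether they are one-based. She proved the conjecture for binary languages \cite{Kop16}, and treated supersimple ternary theories in \cite{Kop19}. Baldwin, Freitag and Mutchnik \cite[Theorem 6.2]{BFM} then settled both problems, using work of Toma\v{s}i\'c and Wagner \cite{TW03} on the group configuration and Macpherson's theorem \cite{Mac91} that a finitely homogeneous theory interprets no infinite group. In related work, Tong \cite{Tong} showed that stable theories of bounded arity are trivial, and Onshuus and Simon \cite{OS} showed that dependent rosy finitely homogeneous theories have finite rank.

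Following \cite{BFM}, an $\NSOP$ theory is \emph{one-based} if Kim-dependence of $A$ and $B$ over a model $M$ always gives $\acl^{eq}(MA)\cap\acl^{eq}(MB)\neq M^{eq}$. Section 6 of that paper ends with the following problem.

\begin{question}\label{q}
Is every finitely homogeneous $\NSOP$ theory one-based?
\end{question}

We say that $T$ has \emph{existence} if no complete type over a set forks over that set. Here, and throughout, sets may contain imaginaries. Simple theories have existence. It is the hypothesis under which Kim-independence, written $\ind$, has been developed over arbitrary sets \cite{DKR,CKR}, and it is also assumed in the partial result on Question \ref{q} in \cite[Section 7]{BFM}.

\begin{theorem}\label{main}
Let $T$ be an $\NSOP$ theory with existence which is interpretable in a finitely homogeneous theory. Then for all $A,B,C\subset\M^{eq}$,
\[A\ind_C B\iff \acl^{eq}(AC)\cap\acl^{eq}(BC)=\acl^{eq}(C).\]
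In particular, $T$ is one-based.
\end{theorem}

No tameness is asked of the ambient finitely homogeneous theory. Since $\NSOP=\mathrm{NSOP}_3$ \cite{Mut26,Che26}, one may read $\mathrm{NSOP}_3$ for $\NSOP$. The theorem contains the Koponen conjecture, and gives the stable Kim-forking conjecture for these theories (Corollary \ref{consequences}); stable forking fails in general \cite{FM}.

We have not been able to remove the assumption of existence, so Question \ref{q} is answered only under it. Existence can fail in an $\NSOP$ theory, but we know of no countably categorical example; see \cite[Question 4.1]{Mut24}.

\subsection{Base monotonicity}
The main obstacle is the failure of base monotonicity. Consider a generic function $f:P\times O\to Q$ between three sorts, and let $y=f(x,t)$. Then $y\ind x$ and $t\ind yx$, and yet $y\in\acl(xt)$. In a simple theory this cannot happen. In the example, $j^2$ independent elements of $Q$ are generated by $2j$ elements of the other sorts.

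We show that a minimal counterexample to Theorem \ref{main} gives a type whose realizations are generated by other realizations of the \emph{same} type. If that type behaved like $Q$, the saving could be iterated, until there were more types than a finite language allows. This gives Theorem \ref{key}, the central step of the paper. With it we build high-dimensional arrays of dependent points, which a Ramsey argument shows to be impossible.

Several ideas are borrowed. That there are only finitely many types of indiscernible sequences is the observation on which \cite{BFM} rests. The use of collinear sequences in Section \ref{cb} is due to Kim \cite{Kim21}; see also Bossut \cite{Bos22}. We enlarge circuits as Tong \cite{Tong} does in simple theories. Playing a Ramsey theorem against bounded arity goes back to Macpherson \cite{Mac91}.

\subsection{Organization of the paper}
Section \ref{prelim} recalls the calculus of Kim-independence, and Section \ref{cb} constructs canonical bases. Section \ref{min} fixes a minimal counterexample. Section \ref{mono} proves the substitute for base monotonicity, and Section \ref{arr} builds the arrays. Section \ref{final} completes the proof.

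\section{Kim-independence over sets}\label{prelim}

From now on $T$ is $\NSOP$ with existence, and we work in $\M=\M^{eq}$. We write $\ind^f$ for nonforking and $\equiv^L$ for equality of Lascar strong types. A \emph{Morley sequence} is one in the sense of $\ind^f$. A sequence is \emph{independent} over $A$ if $a_i\ind_Aa_{<i}$ for all $i$, and \emph{$\ind$-Morley} if it is also $A$-indiscernible.

\begin{fact}[\cite{DKR,CKR}]\label{facts}
\begin{enumerate}
\item The relation $\ind$ is invariant, monotone and symmetric, has finite character, is unchanged by taking algebraic closures, and follows from $\ind^f$. If $a\ind_Ab$, then $\acl(Aa)\cap\acl(Ab)=\acl(A)$. For fixed $\tp(a/A)$, the condition $a\ind_Ab$ is type-definable.
\item (Extension) If $a\ind_Ab$, then for any $c$ there is $a'\equiv^L_{Ab}a$ with $a'\ind_Abc$.
\item (Transitivity) If $a\ind_Ab$ and $a\ind_{Ab}c$, then $a\ind_Abc$.
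\item (Witnessing) If $(b_i)$ is $Aa$-indiscernible, and is $\ind$-Morley over $A$ in its given order or the reverse order, then $a\ind_Ab_0$.
\item (Independence theorem) If $a_0\ind_Ab$, $a_1\ind_Ac$, $b\ind_Ac$ and $a_0\equiv^L_Aa_1$, then there is $a$ with $a\equiv^L_{Ab}a_0$, $a\equiv^L_{Ac}a_1$, $a\ind_Abc$ and $b\ind_Aac$.
\item ($G$-compactness) The relation $\equiv^L_A$ is type-definable, and holds whenever it holds for all corresponding finite subtuples.
\end{enumerate}
\end{fact}

In any theory $\ind^f$ satisfies extension, left transitivity and base monotonicity. We often combine base monotonicity of $\ind^f$ with (3), as follows:
\begin{equation}\label{generic}
\text{if } x\ind_AX,\quad B\subseteq AX \quad\text{and}\quad t\ind^f_BAXx,\quad\text{then } x\ind_AXt.
\end{equation}
By (4), applied to a small interval, each term of a $\mathbb Q$-indexed Morley sequence over $A$ is independent over $A$ from the set of all the other terms.

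The next lemma is the lifting property of \cite{KR21,CKR}. The proposition after it belongs to a family of strengthened independence theorems due to Kim and Bossut; see \cite[Section 2.2.1]{Bos25}. We prove both in the form we need.

\begin{lemma}\label{lift}
If $a\ind_Ab$, there is a sequence $I$ beginning with $a$ which is $\ind$-Morley over $Ab$ and satisfies $I\ind_Ab$. Such an $I$ is also $\ind$-Morley over $A$.
\end{lemma}

\begin{proof}
We first show that if $u\ind_Ab$, then there is $a'\equiv_{Ab}a$ with $ua'\ind_Ab$ and $a'\ind_{Ab}u$. Let $(u_i)_{i<\omega}$ be a Morley sequence over $Ab$ beginning with $u$, so that $u_i\ind_Abu_{<i}$. Put $a_{-1}=a$. Given $a_{n-1}\ind_Abu_{<n}$, apply the independence theorem to $a_{n-1}$ over $bu_{<n}$ and to any Lascar conjugate of $a_{n-1}$ independent from $u_n$. This gives $a_n\equiv_{Abu_{<n}}a_{n-1}$ with $a_n\ind_Abu_{\le n}$ and $u_na_n\ind_Ab$. By compactness there is $a'\equiv_{Ab}a$ with $u_ia'\ind_Ab$ for all $i$. By Ramsey's theorem we may take $(u_i)$ to be $Aba'$-indiscernible, and then $a'\ind_{Ab}u$.

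Apply this repeatedly, with $u$ the tuple of terms already chosen, and extract an $Ab$-indiscernible sequence. The last assertion follows from transitivity.
\end{proof}

\begin{prop}\label{tri}
Suppose $a\ind_Ab$, $a'\ind_Ac$, $b\ind_Ac$ and $a\equiv^L_Aa'$. Then there is $a''$ with $a''\equiv_{Ab}a$, $a''\equiv_{Ac}a'$ and
\[a''\ind_{Ab}c,\qquad a''\ind_{Ac}b,\qquad b\ind_{Aa''}c.\]
\end{prop}

\begin{proof}
By Lemma \ref{lift} choose $I,J,K$ beginning with $a,b,c$, which are $\ind$-Morley over $Ab,Ac,Aa'$ respectively, with $I\ind_Ab$, $J\ind_Ac$ and $K\ind_Aa'$. Let $I'\equiv^L_AI$ begin with $a'$.

Since $J$ is $\ind$-Morley over $A$, the independence theorem and compactness give $I_1\ind_AJ$ with $I_1b^*\equiv^L_AIb$ for every term $b^*$ of $J$. In the same way we get $J_1\ind_AK$ with $J_1c^*\equiv^L_AJc$ for every term $c^*$ of $K$, and $K_1\ind_AI'$ with $K_1a^*\equiv^L_AKa'$ for every term $a^*$ of $I'$. Move the pairs $(J_1,K)$ and $(K_1,I')$ by Lascar strong automorphisms over $A$, so that $J_1=J$ and $K_1=K$. Then amalgamate $I_1$ and $I'$ by the independence theorem.

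We obtain sequences $(a_i),(b_i),(c_i)$ such that $(a_i)$ is $\ind$-Morley over each $Ab_j$, $(b_i)$ over each $Ac_j$, and $(c_i)$ over each $Aa_j$. The pairs $a_ib_j$, $b_ic_j$, $a_ic_j$ have the types of $ab$, $bc$, $a'c$ over $A$. By Ramsey's theorem we may take the three sequences mutually indiscernible over $A$. Witnessing gives the three independences for $a_0,b_0,c_0$. Finally, move $b_0c_0$ to $bc$.
\end{proof}

\begin{cor}\label{chain}
Let $M$ be a model and $b_1,\dots,b_n$ an independent sequence over $M$. Suppose $a_i\ind_Mb_i$, and that all the $a_i$ have the same type over $M$. Then there is $a\ind_Mb_{\le n}$ such that for all $i$,
\[ab_i\equiv_Ma_ib_i,\qquad a\ind_{Mb_i}b_{\le n},\qquad b_i\ind_{Ma}b_{<i}.\]
\end{cor}

\begin{proof}
Induct on $n$, applying Proposition \ref{tri} with $b=b_{<n}$ and $c=b_n$, and then transitivity.
\end{proof}

\section{Canonical bases in countably categorical theories}\label{cb}

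Assume now that $T$ is also $\omega$-categorical. \emph{Closed} means algebraically closed. Let $C$ be the closure of a finite tuple $c$. We write $\cl X=\acl(CX)$, and add $C$ tacitly to the base of $\ind$, $\ind^f$ and $\equiv$, and to indiscernibility.

On finite tuples, $\equiv^L_c$ is invariant and bounded, so it is definable with finitely many classes. Hence types over $C$ are Lascar strong types, and there are finitely many in any finite tuple of variables. In particular, $C$-invariant properties of finite tuples survive compactness and Ramsey arguments.

\begin{lemma}\label{height}
For a finite tuple $a$, chains of closed sets between $C$ and $\cl a$ have bounded length, and all such sets are finitely generated.
\end{lemma}

\begin{proof}
It suffices to bound chains of finitely generated closed sets. For such a set $E$ choose $a_E\equiv_Ea$ with $a_E\ind_Ea$, so that $\cl a\cap\cl{a_E}=E$. Suppose $E\subsetneq F$ and $aa_E\equiv aa_F$. Then an automorphism fixing $Ca$ maps $F$ onto $E$. But some power of it fixes a generating tuple of $F$, which is absurd. So the length of a chain is bounded by the number of types of pairs $aa_E$.
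\end{proof}

We call the greatest length of such a chain the \emph{height} of $a$ over $C$.

\begin{definition}
Let $a,b$ be finite tuples. An \emph{$(a,b)$-path} is a sequence $c_0,c_1,\dots$ with $c_ic_{i+1}\equiv ab$ for even $i$, $c_ic_{i+1}\equiv ba$ for odd $i$, and $c_{<i}\ind_{c_i}c_{>i}$ for all $i$.
\end{definition}

By \eqref{generic}, a path $c_0,\dots,c_n$ can be extended by any $c_{n+1}$ of the right type with $c_{n+1}\ind^f_{c_n}c_{<n}$. By transitivity, if two terms of a finite path are independent, then so are its endpoints.

\begin{theorem}\label{mixing}
If $\cl a\cap\cl b=C$, then the endpoints of every sufficiently long $(a,b)$-path are independent.
\end{theorem}

\begin{proof}
Otherwise there is an infinite path with no two terms independent. From the pairs $c_{2i}c_{2i+1}$ extract an indiscernible sequence $(a_ib_i)_{i\in\mathbb Q}$, with $a_0b_0=ab$. Then $a_0\nind a_1$, and $a_{<0}$ is independent from $a_{>0}$ both over $a$ and over $b$. Let $I$, $I^+$, $F$ be increasing subsequences of $(a_i)$ of order type $\omega$, with indices in $(-\infty,0)$, $[0,1)$, $[1,\infty)$ respectively, where $I^+$ begins with $a$.

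Consider sequences with the same type as $I$. Say that $K$ \emph{continues} $J$ if the concatenation $JK$ is indiscernible. Write $J\sim J'$ if $J$ and $J'$ have a common continuation, and let $\approx$ be the transitive closure of $\sim$. We use two observations.

(i) If $K$ continues $J$ and is indiscernible over $JB$, then $K\ind_JB$. Indeed, cut $K$ into finite blocks of equal length. The type of each block over $J$ and the later blocks is finitely satisfiable in $J$, so witnessing applies.

(ii) Any two continuations $L,L'$ of $J$ satisfy $L\equiv^L_JL'$. Indeed, if $L''$ realizes a limit of the types of the tails of $J$ over $JLL'$, then $JL''L$ and $JL''L'$ are indiscernible.

\begin{claim}
There is $J\approx I$ with $J\ind a$.
\end{claim}

If $I'\equiv_{\cl a}I$ and $I'\ind_aI$, then $I'\sim I$, by the independence theorem over $\cl a$ applied to $F$. Passing through a third independent copy, we see that $I'\approx I$ whenever $I'\equiv_{\cl a}I$. The same holds over $\cl b$. So $\sigma(I)\approx I$ for all $\sigma$ in the group $H$ generated by the pointwise stabilizers of $\cl a$ and $\cl b$.

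On realizations $a'b'$ of $\tp(ab/C)$, take the equivalence relation generated by conjugacy over $\cl{a'}$ and over $\cl{b'}$. It is $C$-invariant, hence definable, and the class of $ab$ is its $H$-orbit. The canonical parameter of this class is fixed by $H$, so it lies in $\cl a\cap\cl b=C$. Thus $H$ is transitive on the realizations, and $\sigma(a)\ind a$ for some $\sigma\in H$. Choose $J\equiv_{\cl{\sigma(a)}}\sigma(I)$ with $J\ind_{\sigma(a)}a$. Then $J\approx\sigma(I)\approx I$ and $J\ind a$, proving the claim.

\begin{claim}
If $J\ind a$ and $J\sim J_1\sim J_2$, then there is $K\ind a$ which continues $J_1$ and satisfies $K\sim J_2$.
\end{claim}

Let $K$ continue $J$ and $J_1$. By Ramsey's theorem we may take it indiscernible over $aJJ_1J_2$. By (i), $K\ind_Ja$, so $K\ind a$; also $K\ind_{J_1}J_2$. Similarly, there is a common continuation $L$ of $J_1$ and $J_2$ with $L\ind_{J_1}J_2$. Choose $L'$ with $J_1KL'$ indiscernible; then $K\ind_{J_1}L'$ by finite satisfiability. By (ii) and the independence theorem over $J_1$, we can amalgamate $L$ and $L'$ to a common continuation of $J_2$ and $K$. This proves the claim.

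Now $I\sim I^+$, so the first claim gives a $\sim$-chain from some $J\ind a$ to $I^+$. Applying the second claim along the chain, we find $K\ind a$ continuing $I^+$. Hence $a_0\ind a_1$, a contradiction.
\end{proof}

\begin{prop}\label{intersection}
Let $X,a,b$ be finite tuples with $X\ind_ab$ and $X\ind_ba$. Then $X\ind_{\cl a\cap\cl b}a$.
\end{prop}

\begin{proof}
Enlarging $C$, assume $\cl a\cap\cl b=C$. We build an $(a,b)$-path and tuples $X_n$ such that $X_nc_0\equiv Xa$, $X_n\ind_{c_n}c_{<n}$, and $X_nc_{n-1}c_n$ has the type of $Xab$ or $Xba$. Start with $X_1c_0c_1=Xab$.

Given $X_n$, choose $X'c_{n+1}\equiv_{\cl{c_n}}X_nc_{n-1}$ with $c_{n+1}\ind^f_{c_n}c_{<n}$. Proposition \ref{tri} over $\cl{c_n}$ gives $X_{n+1}$, with the type of $X_n$ over $c_{\le n}$ and the type of $X'$ over $c_nc_{n+1}$, such that $X_{n+1}\ind_{c_nc_{n+1}}c_{<n}$. Since $X_{n+1}\ind_{c_{n+1}}c_n$, transitivity completes the step.

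For large $n$ we have $c_0\ind c_n$ by Theorem \ref{mixing}. As $c_0\ind_{c_n}X_n$, we get $c_0\ind X_n$.
\end{proof}

The following says that a minimal base for a type is canonical: it can be recovered from any long independent sequence of realizations.

\begin{cor}\label{canonical}
Let $X,d$ be finite tuples such that $X\nind_Ed$ for every closed $E$ with $C\subseteq E\subsetneq\cl d$. Then there is $R$ such that $d\in\cl{X_1\dots X_R}$ whenever $X_1,\dots,X_R$ is an independent sequence over $d$ with each $X_i\equiv_dX$.
\end{cor}

\begin{proof}
Otherwise there is a $\ind$-Morley sequence $I$ over $d$, in $\tp(X/Cd)$, with $d\notin\cl I$. Take $d'\equiv_Id$ with $d'\ind_Id$; then $d\notin\cl{d'}$. By Ramsey's theorem we may take $I$ indiscernible over $dd'$. It is $\ind$-Morley over $d$ and over $d'$, so its first term $X_0$ satisfies $X_0\ind_dd'$ and $X_0\ind_{d'}d$. By Proposition \ref{intersection}, $X_0\ind_{\cl d\cap\cl{d'}}d$, contrary to the hypothesis.
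\end{proof}

\section{Minimal counterexamples}\label{min}

From now on $T$ is as in Theorem \ref{main}. Let $\M$ be interpreted in a model of a theory with quantifier elimination in a finite relational language of arity at most $k$, where $k\geq2$. Then $T$ is $\omega$-categorical. Give each element of $\M$ a \emph{name}: a tuple of the ambient model representing it, whose length depends only on the sort. We use three consequences, for any finite tuple $c$.
\begin{itemize}
\item[(H1)] The type over $c$ of a family of tuples is determined by the quantifier-free types of the names of $k$ members at a time, taken together with the name of $c$.
\item[(H2)] For a fixed finite set of sorts, there are $2^{O(n^k)}$ types over $c$ of $n$-tuples from those sorts.
\item[(H3)] The $c$-indiscernible $\omega$-sequences of tuples of a given sort realize finitely many types over $c$.
\end{itemize}
The first is quantifier elimination, and the second follows from it. For the third, make the names indiscernible by Ramsey's theorem and apply (H1).

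Most of the work goes into the following case of Theorem \ref{main}.

\begin{prop}\label{finite}
If $C$ is closed and finitely generated, and $a,b$ are finite tuples with $\acl(Ca)\cap\acl(Cb)=C$, then $a\ind_Cb$.
\end{prop}

\emph{Until the proof of this proposition is complete, we fix a counterexample $C,a,b$ in which the height of $a$ over $C$ is least.} We keep the conventions of Section \ref{cb}, and put $p=\tp(a/C)$.

\begin{definition}
A \emph{point} is a realization of $p$. A point $z$ \emph{meets} a set $X$ if $\cl z\cap\cl X\ne C$. It is \emph{tied} to $X$ if it does not meet $X$ and $z\nind X$.

A \emph{circuit} is a finite set of points in which some member is tied to the others, and which is minimal with this property. A circuit is \emph{good} if it has at least three members, and at least two of its members do not meet the rest of it.
\end{definition}

\begin{lemma}\label{minimal}
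Let $z$ be a point.
\begin{enumerate}
\item If $z$ is not tied to $X$, then $z\ind_{\cl z\cap\cl X}X$.
\item If $z$ is tied to a finite tuple $X$, there is $R$ such that $z\in\cl{X_1\dots X_R}$ whenever $X_1,\dots,X_R$ is an independent sequence over $z$ with each $X_i\equiv_zX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z$ does not meet $X$, this is the definition. Otherwise $z$ has smaller height over $\cl z\cap\cl X$ than over $C$, and we use minimality and finite character.

(2) Suppose $X\ind_Ez$, with $E$ closed and $C\subseteq E\subsetneq\cl z$. Then $E$ has smaller height than $z$, and $E\cap\cl X=C$. So $X\ind E$ by minimality, and $X\ind z$ by transitivity, a contradiction. Now apply Corollary \ref{canonical}.
\end{proof}

\begin{lemma}\label{start}
There is a good circuit. Moreover, every point $z$ is in the closure of finitely many points, each of which is independent from $z$.
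\end{lemma}

\begin{proof}
By Theorem \ref{mixing} there is a longest $(a,b)$-path $c_0,\dots,c_m$ with $c_0\nind c_m$, and $m\ge1$. Choose copies $c^j_{<m}$ of $c_{<m}$ over $\cl{c_m}$, for $j<\omega$. Choose each copy one term at a time, from $c^j_{m-1}$ down to $c^j_0$, so that
\[c^j_i\ind^f_{c^j_{i+1}\dots c^j_{m-1}c_m}\{c^l_{<m}:l<j\}.\]
By left transitivity and \eqref{generic}, $c^l_0,\dots,c^l_{m-1},c_m,c^j_{m-1},\dots,c^j_0$ is a path for $l<j$. Its length is $2m$, so $c^l_0\ind c^j_0$.

Extract a $c_m$-indiscernible sequence $(z_i)_{i\in\mathbb Q}$ of pairwise independent points with $z_i\nind c_m$. By witnessing, $z_0\nind z_1\dots z_r$ for some $r$. No $z_i$ meets the set of the other terms: an element of $\cl{z_i}$ algebraic over finitely many other terms also lies in $\cl{z_{i'}}$ for $i'$ close to $i$, and hence in $C$.

So $\{z_0,\dots,z_r\}$ contains a circuit, and that circuit is good. For the second assertion, apply Lemma \ref{minimal}(2) to $z_0$ and $z_1\dots z_r$.
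\end{proof}

\section{A substitute for base monotonicity}\label{mono}

\begin{theorem}\label{key}
Let $y$ be a point, $t$ a finite tuple of points, and $C\subseteq P\subseteq\cl X$. Suppose
\[y\ind X\quad\text{and}\quad t\ind_PyX.\]
Then $y$ is tied to no subset of $\cl{Xt}$. In particular, if $y$ does not meet $Xt$, then $y\ind Xt$.
\end{theorem}

To prove this, we measure how economically independent points can be generated.

\begin{definition}
Let $D\supseteq C$ be a model, and let $q\in S(D)$ extend $p$. Then $q$ is \emph{$m$-compressible} if there are a constant $L$ and finitely many sorts with the following property. Whenever $z_1,\dots,z_n$ realize $q$ and $z_x\ind^f_Dz_{<x}$ for all $x$, there is a set $S$ of at most $Ln^{1/m}$ elements of those sorts such that each $z_x$ lies in $\cl{S_x}$ for some $S_x\subseteq S$ with $|S_x|\le L$.
\end{definition}

\begin{lemma}\label{count}
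Some such $q$ is not $(k+1)$-compressible.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a global nonforking extension of $p$, let $D\supseteq C$ be a model, and put $q=\mathfrak p|D$. Take $z_x\models\mathfrak p|Dz_{<x}$ for $1\le x\le n$. Suppose $q$ is $(k+1)$-compressible, and let $S$ and the $S_x$ be as in the definition. Let $\Omega_x$ be the set of conjugates of $z_x$ over $cS_x$. By $\omega$-categoricity, $|\Omega_x|\le\mu$ for some $\mu$ not depending on $n$.

For $u\in\cl{z_{\le n}}\setminus C$, let $\beta(u)$ be the least $\beta$ with $u\in\cl{z_{\le\beta}}$. Since $z_{>\beta}\ind_{z_{<\beta}}z_\beta$, the element $u$ is not in the closure of $\{z_x:x\neq\beta(u)\}$. Draw an arrow from $x$ to $\beta(u)$ for each $u\in\Omega_x\cap\cl{z_{\le n}}$ with $\beta(u)\ne x$. Out-degrees are at most $\mu$, so there is a set $V$ of at least $n/(2\mu+1)$ indices spanning no arrow. For $J\subseteq V$ and $x\in V$, writing $z_J=\{z_j:j\in J\}$, we then have
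\[\Omega_x\cap\cl{z_J}\neq\emptyset\iff x\in J.\]

Choose $S^J\equiv_{\cl{z_J}}S$ with $S^J\ind_{z_J}S$. Then $\cl S\cap\cl{S^J}=\cl{z_J}$, so $\tp(S^J/cS)$ determines $J$. This gives $2^{|V|}$ types over $c$ of tuples of length $2|S|$. By (H2), $|V|=O(n^{k/(k+1)})$, which is false for large $n$.
\end{proof}

We now prove Theorem \ref{key}.

\begin{proof}
Assume $X$ is closed. Suppose $y$ is tied to a finite tuple $Y$ from $\cl{X^0t}$, where $X^0\subseteq X$ is finite. Let $R$ be given by Lemma \ref{minimal}(2) for $y$ and $Y$. We show by induction on $m$ that every extension $q$ of $p$ to a model $D$ is $m$-compressible, contradicting Lemma \ref{count}. The case $m=1$ is trivial. Assume the statement for $m$.

\emph{Step 1: reducing to types independent from $D$.} Let $z\models q$. By Lemma \ref{start}, $z\in\cl{\bar w}$ for a tuple $\bar w$ of points with each $w_i\ind z$. Choose $\bar w\ind^f_zD$, so that each $w_i\ind D$. By extension and left transitivity, any sequence $(z_x)$ as in the definition expands to a sequence of realizations $z_x\bar w_x$ of $\tp(z\bar w/D)$ with $z_x\bar w_x\ind^f_Dz_{<x}\bar w_{<x}$. So it suffices to compress the types $\tp(w_i/D)$. We may therefore assume that realizations of $q$ are independent from $D$.

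\emph{Step 2: moving the configuration over $D$.} After an automorphism over $C$ we have $D\ind^fX$. By Proposition \ref{tri} we may replace $y$ by a conjugate over $X$ so that
\[y\models q,\qquad y\ind_DX,\qquad y\ind_XD,\qquad X\ind_yD.\]
Since $D\ind_PX$, transitivity gives $D\ind_PyX$. Choose a model $N\supseteq DP$ with $N\ind^f_{DP}yX$. Then $y\ind_DXN$ and $N\ind_PyX$. By Proposition \ref{tri} over $P$, we may choose $t$, with its original type over $yX$, so that $t\ind_NyX$ and $t\ind_{yX}N$. Then $Xt\ind_yD$. Writing $X'=XN$, we have
\begin{equation}\label{lifted}
D\subseteq N\subseteq X',\qquad y\ind_DX',\qquad t\ind_NyX',\qquad Y\ind_yD.
\end{equation}

\emph{Step 3: rows.} It suffices to treat sequences of length $j^{m+1}$. Arrange such a sequence $\bar y$ lexicographically as $(y_{uv})$, with $u<j$ and $v<j^m$. The rows $r_u=(y_{uv})_v$ are independent over $D$. By Corollary \ref{chain}, for each $u$ there is $X_u$ such that for all $v$,
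\[y_{uv}X_u\equiv_DyX',\qquad X_u\ind_Dr_u,\qquad X_u\ind_{Dy_{uv}}r_u.\]
Let $N_u$ be the copy of $N$ in $X_u$. Applying Corollary \ref{chain} to the rows, we find $N^*$ with $N^*r_u\equiv_DN_ur_u$, $r_u\ind_{N^*}r_{<u}$ and $N^*\ind_{Dr_u}\bar y$ for all $u$. Replace each $X_u$ in turn by a conjugate over $Dr_u$, so that $N_u=N^*$ and $X_u\ind^f_{N^*r_u}\bar yX_{<u}$. By \eqref{generic} and transitivity,
\begin{equation}\label{rows}
r_uX_u\ind_{N^*}r_{<u}X_{<u}\qquad\text{and}\qquad X_u\ind_{Dy_{uv}}\bar y.
\end{equation}

\emph{Step 4: columns.} Let $G$ be the tuple consisting of $\bar y$ and all the $X_u$. For fixed $v$, the sequence $(y_{uv}X_u)_u$ is independent over $N^*$. By \eqref{lifted}, Corollary \ref{chain} and extension, there is $t_v$ such that for all $u$,
\[y_{uv}X_ut_v\equiv_DyX't,\qquad t_v\ind_{N^*}G,\qquad t_v\ind_{y_{uv}X_u}G.\]
Take a Morley sequence over $N^*$ in the common type of the $t_v$, and amalgamate the types of $G$ over its terms by Corollary \ref{chain}. After an automorphism we may thus also assume $t_v\ind^f_{N^*}t_{<v}$.

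Let $Y_{uv}$ be the copy of $Y$ given by $y_{uv}X_ut_v$. By \eqref{rows} and transitivity, $X_ut_v\ind_{Dy_{uv}}\bar y$. Together with \eqref{lifted}, this gives
\[Y_{uv}\ind_{y_{uv}}D\bar y.\]

\emph{Step 5: counting generators.} Take $R$ copies of the whole family $((X_u),(t_v))$ over $D\bar y$, independent over $D\bar y$. By the last display, the $R$ copies of $Y_{uv}$ are independent over $y_{uv}$. So $y_{uv}$ is in their closure. Hence it is in the closure of the $R$ copies of $X^0_ut_v$, where $X_u^0$ is the copy of $X^0$ in $X_u$.

There are $Rj$ copies of the finite tuple $X^0$ in all. In each copy of $(t_v)_v$, each coordinate runs through a nonforking sequence of $j^m$ points over a model. Up to conjugacy over $C$, its type over that model does not depend on $j$. By induction, it is generated as required by $O(j)$ elements. So $\bar y$ is generated by $O(j)$ elements of boundedly many sorts, with each $y_{uv}$ algebraic over boundedly many of them. Thus $q$ is $(m+1)$-compressible.
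\end{proof}

As a first application, we get a substitute for finite rank.

\begin{prop}\label{rank}
There is $w<\omega$ for which the following do not exist: points $s,y_0,\dots,y_w$ and finite sets of points $X_0\subseteq\dots\subseteq X_w$, with $y_i\in X_{i+1}$ for $i<w$, such that each $y_i$ is independent from $X_i$ and tied to $X_is$.
\end{prop}

\begin{proof}
Given such a configuration, use Lemma \ref{height} to choose a minimal closed $\lambda_i$ between $C$ and $\cl{X_i}$ with $y_is\ind_{\lambda_i}X_i$. By transitivity, Corollary \ref{canonical} applies to $y_is$ and $\lambda_i$. So if $(e_n)$ is a Morley sequence in $\tp(y_is/\lambda_i)$, then
\[\lambda_i=\cl{e_0\dots e_{n-1}}\cap\cl{e_n\dots e_{2n-1}}\]
for all large $n$. By (H3), $\lambda_i$ is therefore generated by a tuple from a fixed finite list of sorts. We identify it with such a tuple.

If $y_i\ind\lambda_is$, then Theorem \ref{key}, with $P=\cl{\lambda_i}$ and $t=X_i$, shows that $y_i$ is not tied to $X_is$. So $y_i$ is tied to $\lambda_is$. Also $y_i\ind\lambda_{\le i}y_{<i}$.

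If $w$ could be arbitrarily large, there would be an $s$-indiscernible sequence $(y_i\lambda_i)_{i\in\mathbb Z}$ with these two properties. Put $P=\cl{y_{<0}\lambda_{<0}}$. Then $y_0\ind P\lambda_0$, and $s\ind_Py_0\lambda_0$ by finite satisfiability. As $y_0$ is tied to $\lambda_0s$, this contradicts Theorem \ref{key}.
\end{proof}

\section{Circuits and arrays}\label{arr}

\begin{lemma}\label{grow}
There are arbitrarily large good circuits.
\end{lemma}

\begin{proof}
By Lemma \ref{start} it suffices to enlarge a given good circuit $\Gamma$. Let $y,s\in\Gamma$ be distinct, neither meeting the rest of $\Gamma$.

Both are tied to the rest. Indeed, suppose $y\ind\Gamma\setminus\{y\}$, and let $z$ be tied to $\Gamma\setminus\{z\}$. Then $z\neq y$, and $z\ind\Gamma\setminus\{y,z\}$ by minimality of $\Gamma$. This contradicts Theorem \ref{key} with $t=y$ and $P=C$. The same argument applies to $s$.

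Put $B=\Gamma\setminus\{s\}$. By minimality, $s\ind U$ for every $U\subsetneq B$. Let $R$ be given by Lemma \ref{minimal}(2) for $s$ and $B$. We choose copies $B_0,\dots,B_R$ of $B$ over $Cs$ such that:
\begin{itemize}
\item[(a)] each $B_j$ is independent over $s$ from the union of the others;
\item[(b)] the copy $y_j$ of $y$ in $B_j$ does not meet the rest of $V=\bigcup_jB_j$.
\end{itemize}
To do so, let $(y^u)_{u<\omega}$ be a Morley sequence over $\Gamma\setminus\{y\}$ beginning with $y$. Its terms do not meet each other. Take $R+1$ terms of a $\mathbb Q$-indexed Morley sequence over $s$ in the type of $B(y^u)_u$. By Ramsey's theorem, make the $R+1$ sequences $(y^u_j)_u$ mutually indiscernible over the remaining elements, and put $y_j=y^0_j$. Then (a) holds. An element of $\cl{y_j^0}$ algebraic over the rest of $V$ lies in $\cl{y^1_j}$, which gives (b).

The $B_j$ are disjoint, since $s$ does not meet $B$. We have $s\in\cl{B_1\dots B_R}$, so $y_0$ is tied to the rest of $V$. Thus $V$ contains a circuit $\Gamma'$. We claim that $\Gamma'$ contains two entire blocks $B_j$. It is then good, by (b), and $|\Gamma'|\ge2|\Gamma|-2>|\Gamma|$.

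Suppose $\Gamma'$ contains at most one entire block. Put $U_j=\Gamma'\cap B_j$, and let $z\in U_i$ be tied to $\Gamma'\setminus\{z\}$. If $U_j\neq B_j$, then $U_j\ind s$, so $U_j\ind\Gamma'\setminus U_j$ by (a). List the $U_j$ with $U_i$ first, and with the entire block second if there is one other than $U_i$. Each is then independent from the union of its predecessors.

Now $z\ind U_i\setminus\{z\}$, since $U_i$ is a proper subset of a copy of $\Gamma$ and $z$ does not meet it. Adding the other $U_j$ in order, Theorem \ref{key} with $P=C$ gives $z\ind\Gamma'\setminus\{z\}$, a contradiction.
\end{proof}

\begin{prop}\label{array}
For arbitrarily large $h$ there are points $s_{i,u}$, for $1\le i\le h$ and $u<\omega$, and points $y_\eta$, for $\eta\in\omega^h$, with the following properties. Here $S_\eta=(s_{i,\eta(i)})_{i\le h}$.
\begin{enumerate}
\item $y_\eta\nind S_\eta$.
\item $y_\eta$ does not meet the set of all the $s_{i,u}$ and all the $y_\nu$ with $\nu\ne\eta$.
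\item If finitely many $\eta$ take pairwise distinct values at some one coordinate, then the corresponding $y_\eta$ can be listed as an independent sequence.
\end{enumerate}
\end{prop}

\begin{proof}
Take a circuit $\{y\}\cup S$, with $S=(s_1,\dots,s_h)$ and $y$ tied to $S$. By minimality, $y\ind S\setminus\{s_i\}$, and $s_i$ is not tied to $S\setminus\{s_i\}$.

For $i=1,\dots,h$ in turn, put $D_i=\cl{I_{<i}s_{>i}}$, and let $I_i=(s_{i,u})_{u\in\mathbb Q}$ be a Morley sequence over $D_i$ with $s_{i,0}=s_i$. Put $e_i=\cl{s_i}\cap D_i$. Note that $e_i\subseteq\cl z$ for each term $z$ of $I_i$. Write $I_i\setminus z$ for the other terms.

\begin{claim}
For each term $z$ of $I_i$ we have $z\ind_{e_i}D_i(I_i\setminus z)$.
\end{claim}

Since $z\equiv_{D_i}s_i$ and $z\ind_{D_i}I_i\setminus z$, it suffices to show $s_i\ind_{e_i}D_i$. By Lemma \ref{minimal}(1) we may assume that $s_i$ does not meet $D_i$. Then $s_i\ind X$ for $X=S\setminus\{s_i\}$. For $l=1,\dots,i-1$ in turn, add the remaining terms $z'$ of $I_l$ to $X$, one at a time. By induction $z'\ind_{e_l}s_iX$, and $e_l\subseteq\cl{s_l}\subseteq\cl X$. So Theorem \ref{key} and finite character preserve $s_i\ind X$ throughout. This proves the claim.

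Fix $\eta\in\omega^h$ and $0\le l\le h$. Compose automorphisms over $D_{l+1},\dots,D_h$, in that order, moving $s_i$ to $s_{i,\eta(i)}$. The result fixes $\cl{I_{\le l}}$ pointwise and takes $s_{>l}$ to $(s_{i,\eta(i)})_{i>l}$. So $S_\eta\equiv S$. Also, for $l\geq1$ and $D_l^\eta=\cl{I_{<l}(s_{i,\eta(i)})_{i>l}}$,
\begin{equation}\label{cell}
e_l\subseteq D_l^\eta,\qquad\text{and}\qquad z\ind_{e_l}D^\eta_l(I_l\setminus z)\ \text{ for each term $z$ of }I_l.
\end{equation}

Let $\mathcal S$ be the union of the $I_i$. Enumerate $\omega^h$ in order type $\omega$. Choose $y_\eta$ with $y_\eta S_\eta\equiv yS$, and nonforking over $S_\eta$ from $\mathcal S$ and the earlier $y_\nu$. Then (1) holds. By \eqref{generic}, $y_\eta$ is independent from the later $y_\nu$ over $\mathcal S$ and the earlier ones. So any element of $\cl{y_\eta}$ algebraic over the set in (2) is algebraic over $\mathcal S$ and the earlier $y_\nu$, hence over $S_\eta$. This gives (2).

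\begin{claim}
For all $\eta$ and $i$, we have $y_\eta\ind\mathcal S\setminus s_{i,\eta(i)}$.
\end{claim}

Start from $y_\eta\ind X$, where $X=S_\eta\setminus s_{i,\eta(i)}$. For $l=1,\dots,h$ in turn, add to $X$ the terms $z$ of $I_l$ other than $s_{l,\eta(l)}$, one at a time. The set $D_l^\eta(I_l\setminus z)$ contains $S_\eta$ and $X$, so \eqref{cell} and \eqref{generic} give $z\ind_{e_l}y_\eta X$. Moreover $e_l\subseteq\cl X$. For $l\ne i$ this is because $s_{l,\eta(l)}\in X$, and for $l=i$ it is because $D_i^\eta\subseteq\cl X$. By (2), Theorem \ref{key} preserves $y_\eta\ind X$ at each step. This proves the claim.

Finally, take a family as in (3), with distinct values at coordinate $i$, and let $\eta$ belong to it. For every other member $\nu$, the tuple $S_\nu$ lies in $\mathcal S\setminus s_{i,\eta(i)}$. By the claim and \eqref{generic}, $y_\eta$ is independent from the members chosen after it. Listing the family in reverse order of choice gives (3).
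\end{proof}

\section{The Koponen conjecture for $\NSOP$ theories}\label{final}

We need the Ramsey theorem for partitions.

\begin{fact}[Graham and Rothschild \cite{GR}]\label{gr}
Given $m$ and $r$, the following holds for all large $h$. If the partitions of $\{1,\dots,h\}$ into at most $m$ blocks are colored with $r$ colors, then there is a partition into $m$ blocks such that the color of a coarsening of it depends only on its number of blocks.
\end{fact}

We now prove Proposition \ref{finite}. The idea is to find two families of points $y_\eta$ with the same type, one of them independent, and the other dependent on too few of the $s_{i,u}$.

\begin{proof}
Let $\Pi$ be the finite set of weak linear orders on $\{1,\dots,k\}$. A tuple $\eta_1,\dots,\eta_k\in\omega^h$ determines a \emph{word} in $\Pi^h$, whose $i$th letter is the order type of $(\eta_1(i),\dots,\eta_k(i))$. Its \emph{color} is the quantifier-free type of the names of $c,y_{\eta_1},\dots,y_{\eta_k}$. The number of colors does not depend on $h$.

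Take an array as in Proposition \ref{array}, with $h$ large enough for the application of Fact \ref{gr} below. Let $w$ be as in Proposition \ref{rank}, and fix $j>wh$ with $j\geq2$. By the product Ramsey theorem, we may pass to $j^k$ values in each coordinate so that the color depends only on the word. Rename these values $0,\dots,j^k-1$.

A word is specified by the partition of its positions according to their letters, together with its \emph{list}: its letters in order of first occurrence. Color a partition into at most $k+1$ blocks by the function sending each possible list to the color of the resulting word. The number of these functions is bounded independently of $h$. By Fact \ref{gr} there is a partition $B_1,\dots,B_{k+1}$, ordered by least elements, such that the color of a word constant on each $B_l$ depends only on its list.

Write each $x<j^k$ with $k$ digits in base $j$. For $1\le l\le k$, let $g_l(x)<j^{k-1}$ be the number obtained by deleting the $l$th digit. Define $\eta_x$ and $\nu_x$ by
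\[\eta_x(i)=\nu_x(i)=g_l(x)\quad(i\in B_l,\ l\le k),\qquad\quad \eta_x(i)=g_k(x),\ \ \nu_x(i)=x\quad(i\in B_{k+1}).\]

Let $x_1<\dots<x_k$. Each of the $k-1$ consecutive pairs first differs at some digit, so some digit $l$ is not used in this way. Then $g_l(x_1)<\dots<g_l(x_k)$. So the strictly increasing letter already occurs on one of $B_1,\dots,B_k$. Hence neither the word of $(\eta_{x_1},\dots,\eta_{x_k})$ nor that of $(\nu_{x_1},\dots,\nu_{x_k})$ has a new letter on $B_{k+1}$. The two words have the same list, and so the same color. By (H1),
\[(y_{\eta_x})_{x<j^k}\ \text{ and }\ (y_{\nu_x})_{x<j^k}\ \text{ have the same type over }c.\]

By Proposition \ref{array}(3), the second family can be listed as an independent sequence. Therefore so can the first; call this listing $y_1,\dots,y_{j^k}$. Let $s_1,\dots,s_n$ list the points occurring in the tuples $S_{\eta_x}$. Then $n\le hj^{k-1}$.

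For each $x$, by Proposition \ref{array}(1) there is a least $l\ge1$ with $y_x\nind y_{<x}s_{\le l}$. Then $y_x$ is independent from $X=y_{<x}s_{<l}$, and by Proposition \ref{array}(2) it is tied to $Xs_l$. By Proposition \ref{rank}, each value of $l$ arises from at most $w$ values of $x$. So $j^k\le wn\le whj^{k-1}$, contradicting the choice of $j$.
\end{proof}

It remains to pass to arbitrary bases.

\begin{proof}[Proof of Theorem \ref{main}]
The forward implication is in Fact \ref{facts}. For the converse, by finite character it suffices to take a closed set $A$ and finite tuples $a,b$ with $\acl(Aa)\cap\acl(Ab)=A$, and to show $a\ind_Ab$. Let $(b_i)$ be a Morley sequence over $A$ beginning with $b$.

Fix $n$ and a finite $A_0\subseteq A$, and put $E=A\cap\acl(A_0ab_{\le n})$. By Lemma \ref{height}, $E$ is finitely generated. We have $\acl(Ea)\cap\acl(Eb)=E$, and $\acl(Eb_i)\cap\acl(Eb_{<i})=E$ for $i\le n$. By Proposition \ref{finite}, $a\ind_Eb$, and $b_0,\dots,b_n$ is independent over $E$. The independence theorem gives $a'$ with $a'b_i\equiv_Eab$ for all $i\le n$.

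So every formula of $\tp(a/Ab)$ is consistent along every Morley sequence in $\tp(b/A)$. That is, $a\ind_Ab$.
\end{proof}

Part (1) below recovers the theorem of \cite{BFM}. Part (2) adapts Kim's argument \cite{Kim01} for one-based simple theories. Part (3) says that the invariant $F_{Mb}$ of \cite{BFM} is at most $1$.

\begin{cor}\label{consequences}
Let $T$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $T$ is simple, then it is one-based and supersimple of finite $\mathrm{SU}$-rank.
\item If $M$ is a model and $a\nind_Mb$, then $\tp(a/Mb)$ contains a formula $\varphi(x,b)$ which Kim-divides over $M$, where $\varphi(x,y)$ is a stable $\mathcal L(M)$-formula.
\item Every $A$-indiscernible sequence with $a_0\ind_Aa_1$ is $\ind$-Morley over $A$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The theorem gives $a\ind_{\acl(a)\cap\acl(B)}B$ for all $a$ and $B$. By base monotonicity, each forking extension of $\tp(a/B)$ strictly enlarges this intersection. Now apply Lemma \ref{height}.

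(2) Take $e\in(\acl(Ma)\cap\acl(Mb))\setminus M$. Choose $\mathcal L(M)$-formulas $\theta(z,x)$ and $\theta'(z,y)$, true of $ea$ and $eb$, with at most $n$ solutions $z$ for each $x$ and $y$, and such that $\theta'(z,b)$ has no solution in $M$. The formula $\exists z\,(\theta(z,x)\wedge\theta'(z,y))$ says that two sets of size at most $n$ intersect, so it is stable. Along a Morley sequence $(b_i)$ over $M$ the sets $\theta'(\M,b_i)$ are disjoint, so its instances are $(n+1)$-inconsistent.

(3) An element of $\acl(Aa_n)\cap\acl(Aa_{<n})$ also lies in $\acl(Aa_{n+1})$, by indiscernibility. So it lies in $\acl(A)$, and the theorem applies.
\end{proof}

Existence entered the proof through Fact \ref{facts} over bases that are not models, and through nonforking extensions over such bases. So a positive answer to the following case of a question of Mutchnik \cite[Question 4.1]{Mut24} would settle Question \ref{q} completely.

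\begin{question}
Does every finitely homogeneous $\NSOP$ theory have existence over all sets of imaginaries?
\end{question}

\begin{thebibliography}{99}
\bibitem{BFM} J. T. Baldwin, J. Freitag and S. Mutchnik, \emph{Simple homogeneous structures and indiscernible sequence invariants}, arXiv:2405.08211.
\bibitem{Bos22} Y. Bossut, \emph{Kim-forking for hyperimaginaries in $\NSOP$ theories}, arXiv:2210.14203.
\bibitem{Bos25} Y. Bossut, \emph{Looking for stabilizers in $\NSOP$}, arXiv:2505.15573.
\bibitem{Che26} A. Chernikov, \emph{$\mathrm{SOP}_2=\mathrm{SOP}_3$}, arXiv:2608.13291.
\bibitem{CKR} A. Chernikov, B. Kim and N. Ramsey, \emph{Transitivity, lowness, and ranks in $\NSOP$ theories}, J. Symb. Log. 88 (2023); arXiv:2006.10486.
\bibitem{DKR} J. Dobrowolski, B. Kim and N. Ramsey, \emph{Independence over arbitrary sets in $\NSOP$ theories}, Ann. Pure Appl. Logic 173 (2022); arXiv:1909.08368.
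\bibitem{FM} J. Freitag and S. Mutchnik, \emph{A counterexample to the stable forking conjecture}, arXiv:2609.00436.
\bibitem{GR} R. L. Graham and B. L. Rothschild, \emph{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. 159 (1971).
\bibitem{KR20} I. Kaplan and N. Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. 22 (2020).
\bibitem{KR21} I. Kaplan and N. Ramsey, \emph{Transitivity of Kim-independence}, Adv. Math. 379 (2021).
\bibitem{Kim01} B. Kim, \emph{Simplicity, and stability in there}, J. Symb. Log. 66 (2001).
\bibitem{Kim21} B. Kim, \emph{Weak canonical bases in $\NSOP$ theories}, J. Symb. Log. 86 (2021).
\bibitem{Kop16} V. Koponen, \emph{Binary simple homogeneous structures are supersimple with finite rank}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{Kop19} V. Koponen, \emph{Supersimple $\omega$-categorical theories and pregeometries}, Ann. Pure Appl. Logic 170 (2019).
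\bibitem{Mac91} D. Macpherson, \emph{Interpreting groups in $\omega$-categorical structures}, J. Symb. Log. 56 (1991).
\bibitem{Mut24} S. Mutchnik, \emph{An $\NSOP$ theory without the existence axiom}, arXiv:2407.13082.
\bibitem{Mut26} S. Mutchnik, \emph{On $\mathrm{NSOP}_2$ theories}, J. Eur. Math. Soc. 28 (2026).
\bibitem{OS} A. Onshuus and P. Simon, \emph{Dependent finitely homogeneous rosy structures}, arXiv:2107.02727.
\bibitem{TW03} I. Toma\v{s}i\'c and F. O. Wagner, \emph{Applications of the group configuration theorem in simple theories}, J. Math. Log. 3 (2003).
\bibitem{Tong} M. Tong, \emph{Higher-arity distality and forking triviality}, arXiv:2605.22314.
\end{thebibliography}

\end{document}
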